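\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsmath}

\title{A short proof of the small deviation bound for Mandelbrot cascades}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\renewcommand{\d}{\, \mathrm{d}}
\newcommand{\eqlaw}{\stackrel{d}{=}}

\begin{document}

\begin{abstract}
Let a positive random variable $Y$ stochastically dominate its smoothing transform $W_0Y_0+W_1Y_1$, with weights satisfying $\Prob(W_i\le x)\le\exp(-c(\log 1/x)^\gamma)$ for small $x$ and some $\gamma>1$. Nikula proved that $\E e^{-tY}\le\exp(-c_\alpha(\log t)^\alpha)$ for large $t$ and every $\alpha<\gamma$. We give a proof of a few lines, which uses no earlier result and also reaches $\alpha=\gamma$. It rests on the observation that the Laplace transform plus one explicit term satisfies
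$$
g(t)\le g(t^\theta)^2,\qquad \theta=2^{-1/\gamma}.
$$
Two-sided estimates for Mandelbrot cascades and for a lognormal multiplicative chaos follow.
\end{abstract}

\maketitle

\section{Introduction}

We first recall the setting. Call a random variable \emph{positive} if it lies in $]0,\infty[$ almost surely. Attach to the edges of the rooted binary tree independent copies of a positive variable $W$ with mean $1/2$, multiply the weights along each path from the root to generation $n$, and add up the $2^n$ products. These sums form a martingale, whose limit $Y$ is the total mass of the Mandelbrot cascade generated by $W$. Splitting the tree at the root gives
\begin{equation}\label{eq:fixed-point}
Y\eqlaw W_0Y_0+W_1Y_1,
\end{equation}
where the four variables on the right are independent, $W_i\eqlaw W$ and $Y_i\eqlaw Y$. Solutions of \eqref{eq:fixed-point} are called fixed points of the smoothing transform. Kahane and Peyri\`ere \cite{kape76} determined when the cascade is nondegenerate, and Durrett and Liggett \cite{duli83} classified the fixed points.

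The question here is how unlikely a positive fixed point is to be small, or equivalently how fast $\E e^{-tY}$ decays as $t\to\infty$. Holley and Waymire \cite{howa92} treated weights bounded away from zero. Molchan \cite{mo96} deduced negative moments of $Y$ from those of $W$, and Liu \cite{li01} and Hu \cite{hu13} obtained finer results for more general smoothing transforms. Weights with a lognormal or similar left tail were treated by Nikula \cite{ni13}, whose main theorem we reprove. His proof starts from Molchan's theorem, raises the exponent of $\log t$ by means of an expansion along a stopped random walk, and repeats this improvement along a sequence of exponents tending to $\gamma$.

The closest argument to ours comes from Gaussian multiplicative chaos. To bound the left tail of the Liouville measure, Duplantier and Sheffield \cite[Lemma 4.5]{dush11} estimate a small-value probability by a Gaussian error plus the square of the same probability at another level, and then argue by induction; see also Aru \cite[Section 4.1]{ar20}. Berestycki and Klein \cite[Section 2]{bekl26} need a bound of this kind for Liouville Brownian motion. They question whether the induction in \cite{dush11} suffices without nontrivial information about its starting point, and they write out a complete proof along Aru's outline. Talarczyk and Wi\'sniewolski \cite{tawi24} prove lognormal bounds for strictly logarithmic covariances in all dimensions.

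The recursive inequality \eqref{eq:split} that we start from is therefore not new. It is the analogue of the one in \cite{dush11}, and it appears in essence in \cite{ni13}, with $x=t^{-1/2}$. Our contribution is the way of solving it. We choose $x$ so that the error term reproduces itself under squaring, and add that term to the unknown function. The resulting inequality has no error term, so no initial rate of decay is needed and no errors have to be tracked through an iteration.

\vspace{0.3cm}

We write $Y\succeq Z$ if $\Prob(Y\ge x)\ge\Prob(Z\ge x)$ for every real $x$.

\begin{thm}\label{thm:main}
Let $W$ and $Y$ be positive random variables such that
\begin{equation}\label{eq:domination}
Y\succeq W_0Y_0+W_1Y_1,
\end{equation}
where $W_i\eqlaw W$, $Y_i\eqlaw Y$, and $Y_0$, $Y_1$ and the pair $(W_0,W_1)$ are independent. Assume that for some $\gamma,c>0$ and $x'\in{]0,1[}$,
\begin{equation}\label{eq:tail}
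\Prob(W\le x)\le\exp\left(-c(\log 1/x)^\gamma\right)\quad\textrm{for } 0<x\le x'.
\end{equation}
Then there is $t_0>1$ such that
\begin{equation}\label{eq:main}
\E e^{-tY}\le\exp\left(-\frac12\left(\frac{\log t}{\log t_0}\right)^{\gamma}\right)\quad\textrm{for } t\ge t_0.
\end{equation}
\end{thm}

\noindent\emph{Remarks.} Theorem 1 of \cite{ni13} has the same hypotheses with $\gamma>1$, and its conclusion is the bound $\exp(-c_\alpha(\log t)^\alpha)$ for large $t$ and each $\alpha\in[1,\gamma[$. This follows from \eqref{eq:main}, since $(\log t)^\gamma\ge(\log t)^\alpha$ for $t\ge e$. As in \cite{ni13}, the weights $W_0$ and $W_1$ may depend on each other arbitrarily.

For fixed points there is a matching lower bound. We write $f\asymp h$ if $f/h$ stays between two positive constants in the limit considered.

\begin{thm}\label{thm:cascades}
Let $W$ and $Y$ be positive random variables satisfying \eqref{eq:fixed-point}, and let $\gamma>0$. If $\log 1/\Prob(W\le x)\asymp(\log 1/x)^\gamma$ as $x\to0$, then
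\begin{equation}\label{eq:two-sided}
\log 1/\Prob(Y\le x)\asymp\log 1/\E e^{-Y/x}\asymp(\log 1/x)^\gamma\quad\textrm{as } x\to0.
\end{equation}
\end{thm}

This applies to lognormal weights with $\gamma=2$. The same proof recovers Theorem 2 and Corollary 3 of \cite{ni13}.

\begin{cor}\label{cor:cascades}
Let $W$ and $Y$ be positive random variables satisfying \eqref{eq:fixed-point}. If
$$
\lim_{x\to0}\frac{\log\log 1/\Prob(W\le x)}{\log\log 1/x}=\gamma\in{]0,\infty[},
$$
then
$$
\lim_{t\to\infty}\frac{\log\log 1/\E e^{-tY}}{\log\log t}=\lim_{x\to0}\frac{\log\log 1/\Prob(Y\le x)}{\log\log 1/x}=\gamma.
$$
\end{cor}

\noindent Section \ref{se:proof} contains the proof of Theorem \ref{thm:main}. The consequences, including one for multiplicative chaos, are derived in Section \ref{se:applications}.

\section{Proof of Theorem \ref{thm:main}}\label{se:proof}

Put $\phi(t)=\E e^{-tY}$. This function is at most $1$ for $t\ge0$, and it decreases to $0$ because $Y$ is positive.

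\begin{proof}[Proof of Theorem \ref{thm:main}]
Use \eqref{eq:domination}, condition on $(W_0,W_1)$, and distinguish whether or not both weights exceed $x$. This gives, for all $t,x>0$,
\begin{equation}\label{eq:split}
\phi(t)\le\E\,\phi(tW_0)\phi(tW_1)\le\phi(tx)^2+2\Prob(W\le x).
\end{equation}
For $t>1$ define
$$
\theta=2^{-1/\gamma},\qquad r(t)=2\exp\left(-c(1-\theta)^\gamma(\log t)^\gamma\right),\qquad g(t)=\phi(t)+r(t).
$$
Since $2\theta^\gamma=1$, we have $r(t^\theta)^2=2r(t)$. Since $g$ decreases to $0$, we can fix $t_0>1$ with $g(t_0)\le e^{-1}$ and $t_0^{\theta-1}\le x'$. For $t\ge t_0$, inequalities \eqref{eq:split} and \eqref{eq:tail} with $x=t^{\theta-1}$ give $\phi(t)\le\phi(t^\theta)^2+r(t)$. Adding $r(t)$ to both sides, we get
\begin{equation}\label{eq:square}
g(t)\le\phi(t^\theta)^2+r(t^\theta)^2\le g(t^\theta)^2.
\end{equation}
Given $t\ge t_0$, let $n\ge0$ be the largest integer with $t^{\theta^n}\ge t_0$. Then $2^{n+1}>(\log t/\log t_0)^\gamma$, and $n$ applications of \eqref{eq:square} yield
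$$
\phi(t)\le g(t)\le g\big(t^{\theta^n}\big)^{2^n}\le g(t_0)^{2^n}\le e^{-2^n}\le\exp\left(-\frac12\left(\frac{\log t}{\log t_0}\right)^{\gamma}\right).
$$
This is \eqref{eq:main}.
\end{proof}

\noindent\emph{Remark.} The recursion of \cite{dush11} can be solved in the same way. It has the form $p(s)\le p(0.9s-a)^2+e^{-bs^2}$ for large $s$, where $a,b>0$ and $p$ decreases to $0$. As $0.9s-a\ge s/\sqrt2$ for large $s$, the function $h(s)=p(s)+2e^{-bs^2}$ eventually satisfies $h(s)\le h(s/\sqrt2)^2$. Hence $p$ has a Gaussian bound, with a constant that depends on where $p$ becomes small.

\vspace{0.3cm}

The applications also need a lower bound. One step of the smoothing transform is enough for this.

\begin{prop}\label{prop:lower}
Let $W$ and $Y$ be positive random variables satisfying \eqref{eq:fixed-point}, and choose $K>0$ with $\Prob(Y\le K)\ge1/2$. Then for all $x>0$,
$$
\Prob(Y\le x)\ge\frac14\,\Prob\left(W\le\frac{x}{2K}\right)^2.
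$$
\end{prop}

\begin{proof}
If $W_0,W_1\le x/(2K)$ and $Y_0,Y_1\le K$, then $W_0Y_0+W_1Y_1\le x$. The four conditions are independent.
\end{proof}

\section{Applications to cascades and to multiplicative chaos}\label{se:applications}

We pass between probabilities and Laplace transforms by Markov's inequality,
\begin{equation}\label{eq:markov}
\Prob(Y\le x)\le e\,\E e^{-Y/x}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:cascades} and Corollary \ref{cor:cascades}]
Write $L=\log 1/x$. Suppose that $c,C,\gamma_-,\gamma_+>0$ are such that for small $x$,
$$
\exp\left(-CL^{\gamma_+}\right)\le\Prob(W\le x)\le\exp\left(-cL^{\gamma_-}\right).
$$
By Proposition \ref{prop:lower}, inequality \eqref{eq:markov} and Theorem \ref{thm:main}, there are $c',C'>0$ such that for small $x$,
$$
\exp\left(-C'L^{\gamma_+}\right)\le\Prob(Y\le x)\le e\,\E e^{-Y/x}\le\exp\left(-c'L^{\gamma_-}\right).
$$
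For the theorem take $\gamma_\pm=\gamma$. For the corollary take $\gamma_\pm=\gamma\pm\delta$ with $0<\delta<\gamma$, and let $\delta\to0$.
\end{proof}

We turn to the $\star$-scale invariant chaos studied in \cite{ni13}. Let $B$ be white noise on $\R\times{]0,\infty[}$ with control measure $\d\lambda=y^{-2}\d u\d y$. For $0<\varepsilon<1$ set
$$
X_\varepsilon(z)=B(\Delta_\varepsilon(z)),\qquad \Delta_\varepsilon(z)=\left\{(u,y):\max(2|u-z|,\varepsilon)\le y\le1\right\}.
$$
The process $X_\varepsilon$ is stationary and Gaussian with variance $\log 1/\varepsilon$. Its increments satisfy $\E(X_\varepsilon(z)-X_\varepsilon(z'))^2\le2|z-z'|/\varepsilon$, so we may take it to be continuous. For $0<\beta<\sqrt2$, Kahane's theory \cite{ka85} shows that the martingale limit
$$
Y=\lim_{\varepsilon\to0}\int_0^1\varepsilon^{\beta^2/2}e^{\beta X_\varepsilon(z)}\d z,
$$
which we take along $\varepsilon=3^{-n}$, is positive. It is the chaos mass of the unit interval.

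The next statement sharpens the $\log\log$ asymptotics of \cite{ni13} to the order known for related fields \cite{dush11,ar20,tawi24}. The decomposition used for the upper bound is Nikula's. The lower bound uses the familiar device of splitting off one Gaussian variable, as in \cite{tawi24}.

\begin{thm}\label{thm:chaos}
For $0<\beta<\sqrt2$, the chaos mass $Y$ satisfies \eqref{eq:two-sided} with $\gamma=2$.
\end{thm}

\begin{proof}
By \eqref{eq:markov}, it suffices to bound $\E e^{-tY}$ from above and $\Prob(Y\le x)$ from below.

Let $I_0=[0,1/3]$ and $I_1=[2/3,1]$, and put
\begin{align*}
W_i&=3^{-1-\beta^2/2}\min_{z\in I_i}e^{\beta X_{1/3}(z)},\\
Y_i&=\lim_{\varepsilon\to0}3\int_{I_i}(3\varepsilon)^{\beta^2/2}e^{\beta(X_\varepsilon(z)-X_{1/3}(z))}\d z.
\end{align*}
Then $Y\ge W_0Y_0+W_1Y_1$. The pair $(W_0,W_1)$ and the variables $Y_0$ and $Y_1$ depend on the noise in the disjoint regions $\{y\ge1/3\}$, $\{y<1/3,\ u<1/2\}$ and $\{y<1/3,\ u>1/2\}$ respectively, so they are independent. The measure $\lambda$ is invariant under dilations and horizontal translations, so $Y_i\eqlaw Y$ and $W_0\eqlaw W_1$.

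The Borell--TIS inequality \cite[Theorem 2.1.1]{adta07} states that for a continuous centered Gaussian process $G$ on a compact interval, with variances at most $\sigma^2$, the mean $m=\E\max G$ is finite and $\Prob(\max G>m+a)\le e^{-a^2/(2\sigma^2)}$ for $a>0$. Applied to $-X_{1/3}$ on $I_0$, it gives \eqref{eq:tail} for $W_0$ with $\gamma=2$. Theorem \ref{thm:main} now provides the upper bound.

For the lower bound let $N=B([-1/2,3/2]\times[1/2,1])$, a centered Gaussian variable of variance $2$. For $z\in[0,1]$ and $\varepsilon\le1/2$ we have $\E NX_\varepsilon(z)=\lambda(\Delta_{1/2}(z))=\log2$. With $\kappa=\frac12\log2$, the family $X_\varepsilon(z)-\kappa N$, indexed by these $z$ and $\varepsilon$, is therefore independent of $N$. Thus $Y=e^{\beta\kappa N}Z$ with $Z$ finite and independent of $N$. Choosing $K>0$ with $\Prob(Z\le K)\ge1/2$, we obtain
$$
\Prob(Y\le x)\ge\tfrac12\,\Prob\left(\beta\kappa N\le\log(x/K)\right)\ge\exp\left(-C(\log 1/x)^2\right)
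$$
for some $C>0$ and all small $x$.
\end{proof}

\end{document}
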